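\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\numberwithin{equation}{section}

\title{A T(P) theorem for Sobolev spaces on domains\\ in the whole range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M. Prats and X. Tolsa characterized the convolution Calder\'on-Zygmund operators whose truncation to a Lipschitz domain $\Omega\subset\R^d$ is bounded in $W^{n,p}(\Omega)$, provided that $p>d$ or $n=1$. In the other cases they found a sufficient condition in terms of Carleson measures, and asked whether it, or a similar one, is necessary.

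We give a necessary and sufficient condition, in terms of the images of polynomials, for every $n$, every $1<p<\infty$ and every bounded uniform domain. When $p>d-1$, and so for every $p$ in the plane, it reduces to a Carleson measure condition. This range is sharp: for $n\geq2$ and $p\leq d-1$ the Carleson measure conditions in the literature are not necessary.
\end{abstract}

\section{Introduction}
This article determines when a singular integral truncated to a domain preserves a Sobolev space. Throughout, $d\geq2$, $n\geq1$, $1<p<\infty$ and $q=p/(p-1)$. A \emph{convolution Calder\'on-Zygmund operator of order $n$} is a convolution operator $T$, bounded in $L^s(\R^d)$ for all $1<s<\infty$, whose kernel agrees away from the origin with a function $K$ such that
$$|\nabla^jK(x)|\leq C|x|^{-d-j},\qquad 0\leq j\leq n.$$
Its truncation to a bounded domain $\Omega$ is $T_\Omega f=\chi_\Omega T(\chi_\Omega f)$. We write $\cP$ for the space of real polynomials of degree less than $n$.

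A half-open cube $I$ with sides parallel to the axes is a \emph{boundary cube} if $\ell(I)\leq1$ and $3I$ meets $\partial\Omega$. We denote by $\cD(J)$ the family of boundary cubes among the dyadic subcubes of $J$, including $J$ itself. A finite measure $\mu$ on $\Omega$ is \emph{$p$-Carleson} if
\begin{equation}\label{carl}
\sum_{I\in\cD(J)}\big(\ell(I)^{1-d/p}\mu(I)\big)^{q}\leq C\mu(J)\qquad\text{for every boundary cube }J.
\end{equation}
This is a dyadic form of the condition of Arcozzi, Rochberg and Sawyer \cite{ARS}, which is written in \cite{PT,DGW} with shadows of Whitney cubes. Following work of Cruz, Mateu and Orobitg \cite{CMO} on the Beurling transform, Prats and Tolsa proved the next result.

\begin{theorem*}[\cite{PT}]
Let $\Omega$ be a bounded Lipschitz domain. If $p>d$, then $T_\Omega$ is bounded in $W^{n,p}(\Omega)$ if and only if $T_\Omega P\in W^{n,p}(\Omega)$ for every $P\in\cP$. If $p\leq d$, it is sufficient that $|\nabla^nT_\Omega P|^p\,dx$ be $p$-Carleson for every $P\in\cP$, and for $n=1$ this is also necessary.
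\end{theorem*}

They left open the problem of a characterization for $n\geq2$ and $p\leq d$. Their theorem has since been adapted to fractional smoothness $0<s<1$ with $sp>d$ \cite{PS} and to Zygmund spaces \cite{VD}; see also \cite{D} for related testing conditions in $\R^d$. The closest work is that of Di Plinio, Green and Wick \cite{DGW}, which covers uniform domains, weights and non-convolution operators. They use a wavelet version of the symbols
$$a_\gamma(x)=\frac1{\gamma!}\,\nabla^nT_\Omega\big[(\cdot-z)^\gamma\big](x)\Big|_{z=x},\qquad|\gamma|<n,$$
and show that it is enough for each $|a_\gamma|^p\,dx$ to satisfy a Carleson condition of order $n-|\gamma|$. For $|\gamma|=n-1$ this is the $p$-Carleson condition. The introduction of \cite{DGW} describes these conditions as necessary too. We will see that they are necessary when $p>d-1$, but not in general.

Our characterization keeps the cancellation that is lost in passing from $a_\gamma$ to $|a_\gamma|$. Consider the differential operator
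$$L\psi=\sum_{|\gamma|<n}a_\gamma D^\gamma\psi,$$
with coefficients extended by zero outside $\Omega$. It depends only on the action of $T_\Omega$ on $\cP$, and $LP=\nabla^nT_\Omega P$ for $P\in\cP$. Put $\mu_P=|LP|^p\,dx$. Let $\cB(I)$ be the set of smooth real functions $\psi$ with compact support in the interior of $I$ and $\|\nabla^n\psi\|_\infty\leq|I|^{-1/p}$. For a cube $I$ with center $x_I$ define
$$W_I=\chi_I\sum_{|\gamma|<n}\ell(I)^{n-|\gamma|-d/p}\big|L[(\cdot-x_I)^\gamma]\big|,\qquad
\beta_I(P,P')=\sup_{\psi\in\cB(I)}\int|LP|^{p-2}\,LP'\cdot L\psi .$$
For $p\leq2$ only $\beta_I(P,P)$ is needed. For $p>2$ we also use orthogonal polynomials. List the monomials of degree less than $n$ as $P_1,\dots,P_m$. Given $P\in\cP$, put
$$\alpha_I^2=\int W_I^2\,|LP|^{p-2},\qquad
\nu_{I,j}=\min_{P'\in P_j+\spn(P_1,\dots,P_{j-1})}\int_I|LP'|^2|LP|^{p-2},$$
and let $\beta_{I,j}=\beta_I(P,P')$, where $P'$ is any minimizer.

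\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded uniform domain (for instance, a bounded Lipschitz domain), let $T$ be a convolution Calder\'on-Zygmund operator of order $n$, and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[a)]
\item $T_\Omega$ is bounded in $W^{n,p}(\Omega)$.
\item There is a constant $C$ such that, for every $P\in\cP$ and every boundary cube $J$,
\begin{equation}\label{growth}
\|W_J\|_{L^p}\leq C
\end{equation}
and, if $p\leq2$,
\begin{equation}\label{test}
\sum_{I\in\cD(J)}\beta_I(P,P)^q\leq C\mu_P(J),
\end{equation}
while, if $p>2$,
\begin{equation}\label{test2}
\sum_{I\in\cD(J)}\Bigg[\alpha_I^{\frac{2p}{p-2}}+\sum_{j=1}^m\beta_{I,j}^q\Bigg(\frac1{\nu_{I,j}}\sum_{Q\in\cD(I)}\beta_{Q,j}^q\Bigg)^{\frac p{p-2}}\Bigg]\leq C\mu_P(J).
\end{equation}
\end{enumerate}
\end{theorem}

For $p>d-1$ cancellation plays no role and the answer is simpler.

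\begin{theorem}\label{positive}
Let $\Omega$ and $T$ be as above, and assume that $p>d-1$ or $n=1$. Then $T_\Omega$ is bounded in $W^{n,p}(\Omega)$ if and only if $T_\Omega P\in W^{n,p}(\Omega)$ for every $P\in\cP$ and the measure $\mu=\sum_{|\gamma|=n-1}|a_\gamma|^p\,dx$ is $p$-Carleson.
\end{theorem}

Every finite measure satisfies \eqref{carl} when $p>d$, so this contains both characterizations in \cite{PT}. The sufficiency is essentially in \cite{DGW}, and our contribution is the necessity. In the plane, and in particular for the Beurling transform, Theorem \ref{positive} applies to all $n$ and $p$. The last theorem shows that its range is sharp, and it answers in the negative the question of whether the condition of \cite{PT} is necessary.

\begin{theorem}\label{examples}
Let $n\geq2$. In each of the following cases there are a bounded Lipschitz domain $\Omega$ and a convolution Calder\'on-Zygmund operator $T$ of every order with the stated properties.
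\begin{enumerate}[i)]
\item If $1<p\leq d$: $T_\Omega$ is bounded in $W^{n,p}(\Omega)$, but some $\mu_P$ is not $p$-Carleson.
\item If $1<p\leq d-1$: $T_\Omega$ is bounded in $W^{n,p}(\Omega)$, but the measure $\mu$ of Theorem \ref{positive} is not $p$-Carleson.
\item If $2<p\leq d-1$: \eqref{growth} and \eqref{test} hold and $T_\Omega\cP\subset W^{n,p}(\Omega)$, but $T_\Omega$ is unbounded in $W^{n,p}(\Omega)$.
\end{enumerate}
\end{theorem}

By iii), condition \eqref{test} cannot replace \eqref{test2}, and the hypothesis $p>d$ in the theorem of Prats and Tolsa cannot be relaxed to $np>d$.

The main step is a dyadic embedding theorem for an arbitrary finite dimensional subspace of $L^p$, with no doubling or Muckenhoupt assumption. For $p=2$ it is close to the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. Our proof is different: it is an induction on the dimension, with stopping times like those of local $T(b)$ theorems \cite{Ch}. Condition \eqref{test} is modeled on the dual testing condition of Kerman and Sawyer \cite{KS}, and a similar change of behavior at $p=2$ was found for paraproducts by Lai and Treil \cite{LT}. Behind Theorem \ref{examples} ii) is the fact, known to Maz'ya and Shaposhnikova \cite[Chapter 10]{MS}, that the coefficients of a bounded differential operator need not be multipliers.

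Section \ref{secnot} collects notation. In Section \ref{secred} we reduce the problem to an estimate for $L$. Section \ref{secframes} constructs the projections used in Section \ref{seckey} to prove the Key Lemma. The three theorems are proved in Sections \ref{secmain}, \ref{seccarl} and \ref{secex}.

\section{Notation and well-known facts}\label{secnot}
It is enough to apply $T_\Omega$ to real functions. The kernel may be complex, and we regard the values of $\nabla^nT_\Omega f$ as vectors in a real Euclidean space $H$. For $H$-valued functions we write
$$u^*=|u|^{p-2}u,\qquad\langle f,g\rangle_I=\int_If\cdot g,\qquad\dist_I(f,V)=\inf_{v\in V}\|f-v\|_{L^p(I)}.$$
The norms of $L^p(dx)$ and $\ell^p$ are both written $\|\cdot\|_p$, and $0/0=0$. In a family of dyadic cubes, the \emph{children} of $G$ are the maximal cubes of the family strictly contained in $G$.

Let $\delta(x)=\dist(x,\partial\Omega)$. We use only two properties of uniform domains. First, there is a bounded extension operator $W^{n,p}(\Omega)\to W^{n,p}(\R^d)$ \cite{J}. Second, $\partial\Omega$ is porous, so there is $\eta>0$ such that
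\begin{equation}\label{porous}
|\{x\in I:\delta(x)<t\ell(I)\}|\lesssim t^\eta|I|\qquad\text{for all cubes }I\text{ and }0<t<1.
\end{equation}

For any measure $w$, the dyadic maximal operator $M_w$ is bounded in $L^s(w)$ for $s>1$. We use the dyadic Carleson embedding theorem in its dual form: if $b_I\geq0$ are indexed by a family of dyadic cubes and $\sum_{I\subset Q}b_I^q\leq w(Q)$ for every $Q$ in the family, then
\begin{equation}\label{cet}
\Big\|\sum_Ic_Ib_I\frac{\chi_I}{w(I)}\Big\|_{L^p(w)}\lesssim\|c\|_p.
\end{equation}

\begin{lemma}\label{sparse}
Let $I$ range over the boundary cubes of a dyadic lattice, and put
$$\Phi_I(x)=\Big(1+\log^+\frac{\ell(I)}{\delta(x)}\Big)\Big(1+\frac{|x-x_I|}{\ell(I)}\Big)^{-d-1}.$$
Then $\sum_I|I|\inf_Ig\lesssim\int g$ for $g\geq0$, and $\big\|\sum_I|c_I||I|^{-1/p}\Phi_I\big\|_p\lesssim\|c\|_p$.
\end{lemma}
\begin{proof}
For small $t$, the set $\{x\in I:\delta(x)\geq t\ell(I)\}$ fills half of $I$. These sets have bounded overlap, because $\delta\lesssim\ell(I)$ on $I$. This gives the first bound. Next fix $1<s<q$ and let $M$ be the Hardy-Littlewood maximal operator. Tile $\R^d$ by translates of $I$, and use H\"older's inequality and \eqref{porous} on each tile, to get $\int\Phi_I|g|\lesssim|I|\inf_I(M|g|^s)^{1/s}$. By the first bound,
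$$\sum_I|c_I||I|^{-1/p}\int\Phi_I|g|\lesssim\|c\|_p\big\|(M|g|^s)^{1/s}\big\|_q\lesssim\|c\|_p\|g\|_q.\qedhere$$
\end{proof}

\section{Reduction to sums of bump functions}\label{secred}
The next lemma plays the role of the Key Lemma of \cite{PT}.

\begin{lemma}\label{reduction}
$T_\Omega$ is bounded in $W^{n,p}(\Omega)$ if and only if
\begin{equation}\label{atomic}
\Big\|\sum_{I\in\cD(J)}c_IL\psi_I\Big\|_p\leq C\|c\|_p
\end{equation}
for all boundary cubes $J$, all finitely supported $c$ and all $\psi_I\in\cB(I)$. In that case \eqref{atomic} also holds for $\psi_I\in\cB(3I)$.
\end{lemma}
\begin{proof}
The operator $T$ commutes with derivatives on $W^{n,p}(\R^d)$, and $Tf$ can be differentiated under the integral sign off the support of $f$ \cite[Section 5]{PT}. So, for $\psi\in C_c^\infty(\R^d)$ and $x\in\Omega$,
$$\nabla^nT_\Omega\psi(x)=T\nabla^n\psi(x)-\int_{\Omega^c}\nabla^nK(x-y)\psi(y)\,dy.$$
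Apply this to $P\in\cP$ times a cutoff at scale $R\to\infty$. The first term is $O(1/R)$, so
\begin{equation}\label{LP}
LP(x)=-\int_{\Omega^c}\nabla^nK(x-y)P(y)\,dy,\qquad\text{and hence}\qquad|a_\gamma|\lesssim\delta^{|\gamma|-n}.
\end{equation}
Let $P_x\psi\in\cP$ be the Taylor polynomial of $\psi$ at $x$. Since $L\psi(x)=L[P_x\psi](x)$,
$$\nabla^nT_\Omega\psi(x)-L\psi(x)=T\nabla^n\psi(x)-\int_{\Omega^c}\nabla^nK(x-y)\big(\psi(y)-P_x\psi(y)\big)\,dy.$$
Let $\psi\in\cB(3I)$. Then $|\psi(y)-P_x\psi(y)|\lesssim|I|^{-1/p}|x-y|^{n-1}\min(|x-y|,\ell(I))$, and $P_x\psi=0$ for $x\notin5I$. Thus the last integral is $O(|I|^{-1/p}\Phi_I(x))$. By Lemma \ref{sparse}, every finite sum $g=\sum c_I\psi_I$ over the boundary cubes of a dyadic lattice, with $\psi_I\in\cB(3I)$, satisfies
\begin{equation}\label{error}
\|g\|_{W^{n,p}(\R^d)}+\|\nabla^nT_\Omega g-Lg\|_{L^p(\Omega)}\lesssim\|c\|_p.
\end{equation}
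This proves the necessity of \eqref{atomic} in both forms.

Conversely, assume \eqref{atomic} and let $f\in W^{n,p}(\R^d)$ have norm one. Take $\phi\in C_c^\infty$ with $\phi*P=P$ for $P\in\cP$, and put $\phi_k=2^{kd}\phi(2^k\cdot)$. Let $g_2=\phi_2*f$ and $g_k=(\phi_k-\phi_{k-1})*f$ for $k>2$. For each $k$, take a standard partition of unity $\{\eta_Q\}$ indexed by the dyadic cubes of side $2^{-k}$, with $\supp\eta_Q\subset2Q$. By the Poincar\'e inequality, $\eta_Qg_k=c_Q\psi_Q$ with $\psi_Q\in\cB(3Q)$ and
$$|c_Q|\lesssim|Q|^{1/p}\inf_QM(|f|+|\nabla^nf|).$$
Write $\phi_N*f=\sum_{k\leq N}\sum_Q\eta_Qg_k=g+h$, where $g$ collects the boundary cubes. By Lemma \ref{sparse} the coefficients of $g$ are bounded in $\ell^p$, so $g$ and $h$ are bounded in $W^{n,p}(\R^d)$, uniformly in $N$. Since $h$ vanishes near $\partial\Omega$, the functions $\chi_\Omega h$ and $T(\chi_\Omega h)$ are bounded in $W^{n,p}(\R^d)$ too.

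The cubes $3Q$ belong to $3^d$ dyadic lattices \cite[Theorem 3.1]{LN}. Those occurring in $g$ therefore lie in a bounded number of families $\cD(J)$ with $\ell(J)=3/4$. By \eqref{atomic} and \eqref{error}, $\|\nabla^nT_\Omega g\|_{L^p(\Omega)}\lesssim1$. Finally, the norm of $W^{n,p}(\Omega)$ is equivalent to $\|\cdot\|_p+\|\nabla^n\cdot\|_p$, and $T_\Omega(\phi_N*f)\to T_\Omega f$ in $L^p$. Hence $\|T_\Omega f\|_{W^{n,p}(\Omega)}\lesssim1$.
\end{proof}

We record some estimates involving $W_I$. Expanding $P_x\psi$ around $x_I$ gives $|L\psi|\lesssim W_I|I|^{1/p}\sum_{j<n}\ell(I)^{j-n}|\nabla^j\psi|$ on $I$, for any smooth $\psi$. So, for $\psi\in\cB(I)$ and $Q\in\cD(I)$,
\begin{equation}\label{taylor}
|L\psi|\lesssim W_I,\qquad\chi_Q\big|L\psi-L[P_{x_Q}\psi]\big|\lesssim(|Q|/|I|)^{1/p}\,W_Q.
\end{equation}
The two parts of Lemma \ref{sparse} give, for sequences on $\cD(J)$,
\begin{equation}\label{hardy}
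\|\tilde c\|_p\lesssim\|c\|_p,\qquad\text{where }\tilde c_Q=\sum_{I\supset Q}|c_I|(|Q|/|I|)^{1/p}.
\end{equation}
Each polynomial $\ell(I)^{n-|\gamma|-d/p}(x-x_I)^\gamma$ agrees near $I$ with a bounded multiple of an element of $\cB(3I)$. Thus, if $T_\Omega$ is bounded, Lemma \ref{reduction} and Khintchine's inequality give
\begin{equation}\label{square}
\Big\|\Big(\sum_{I\in\cD(J)}c_I^2W_I^2\Big)^{1/2}\Big\|_p\lesssim\|c\|_p.
\end{equation}

\section{Frames and projections}\label{secframes}
In this section and the next, $J$ is any cube and $E$ is any subspace of $L^p(J;H)$ of dimension at most $m$. All cubes are dyadic subcubes of $J$, and all constants depend only on $p$ and $m$.

Given $u_1,\dots,u_\kappa\in E$, we write $V$ for their span and $w_i=|u_i|^p\,dx$. We call $(u_1,\dots,u_\kappa)$ a \emph{frame} for the cube $I$ if
$$0<w_i(I)\leq(1+\varepsilon)\dist_I\big(u_i,\spn(u_1,\dots,u_{i-1})\big)^p,\qquad1\leq i\leq\kappa,$$
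where $\varepsilon=\varepsilon(p,m)>0$ is fixed in the next proof. A frame is linearly independent, and the empty tuple is a frame. For $v=\sum\lambda_iu_i$ we put $[v]=\sum|\lambda_i||u_i|$.

\begin{lemma}\label{proj}
Let $(u_1,\dots,u_\kappa)$ be a frame for every cube of a finite family $\cG$. For $G\in\cG$ and $f\in L^p$ there is a unique $\Pi_Gf\in V$ such that $\langle f-\Pi_Gf,u_i^*\rangle_G=0$ for all $i$. Moreover,
\begin{equation}\label{proj1}
\big\|[\Pi_Gf]\big\|_{L^p(G)}\lesssim\|f\|_{L^p(G)},
\end{equation}
and for any functions $f_G\in L^p$,
\begin{equation}\label{proj2}
\Big\|\sum_G\chi_G[\Pi_Gf_G]\Big\|_p\lesssim\sum_i\Big\|\sum_G\frac{|\langle f_G,u_i^*\rangle_G|}{w_i(G)}\chi_G\Big\|_{L^p(w_i)}.
\end{equation}
The same holds with $\sup_G$ in place of $\sum_G$ on both sides.
\end{lemma}
\begin{proof}
Let $R_Gf=\sum_i\langle f,u_i^*\rangle_G\,u_i/w_i(G)$. In the basis $\hat u_i=u_i/w_i(G)^{1/p}$, the matrix of $R_G|_V$ has entries $\langle\hat u_l,\hat u_i^*\rangle_G$. They have modulus at most one and equal one on the diagonal. For $l<i$ and $|t|\leq1$,
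$$(1+\varepsilon)^{-1}\leq\|\hat u_i-t\hat u_l\|_{L^p(G)}^p\leq1-pt\langle\hat u_l,\hat u_i^*\rangle_G+C|t|^{\min(p,2)}.$$
So the entries with $l<i$ tend to zero uniformly with $\varepsilon$. Fix $\varepsilon$ so that the determinant is at least $1/2$. Then $\Pi_G=(R_G|_V)^{-1}R_G$. By the Cayley-Hamilton theorem, $\Pi_G$ is a linear combination of $R_G,\dots,R_G^\kappa$ with bounded coefficients. Hence
$$\chi_G[\Pi_Gf]\lesssim\sum_{k=0}^{\kappa-1}A_G^k\big(\chi_G[R_Gf]\big),\qquad\text{where }A_Gh=\chi_G\sum_i\frac{|u_i|}{w_i(G)}\int_Gh|u_i|^{p-1}.$$
The boundedness of the operators $M_{w_i}$ shows that $h\mapsto\sup_GA_G|h|$ is bounded in $L^p$, and that $h\mapsto\sup_GA_G^t|h|$ is bounded in $L^q$, where $A_G^t$ is the transpose. For $h_G\geq0$, the first fact gives $\|\sup A_Gh_G\|_p\lesssim\|\sup h_G\|_p$. The second gives $\|\sum A_Gh_G\|_p\lesssim\|\sum h_G\|_p$ by duality. Iterating, we obtain both versions of \eqref{proj2}. The case of a single cube gives \eqref{proj1}.
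\end{proof}

\section{The Key Lemma}\label{seckey}
Let $\cT$ be a finite family of cubes with a largest element. For $I\in\cT$, let $c_I\geq0$ and let $f_I\in L^p(J;H)$ vanish outside $I$. For $\cS\subset\cT$ write $f_\cS=\sum_{I\in\cS}f_I$ and $c(\cS)=(\sum_{I\in\cS}c_I^p)^{1/p}$. We say that $(f_I,c_I)$ is \emph{admissible} if the following hold.
\begin{enumerate}[{A}1.]
\item $\|f_I\|_p\leq c_I$ for every $I$.
\item For each $u\in E$ there are numbers $b_I(u)\geq0$ such that $|\langle f_I,u^*\rangle_I|\leq c_Ib_I(u)$ and $\sum_{I\subset Q}b_I(u)^q\leq\int_Q|u|^p$ for all $Q\in\cT$.
\item (Required only if $p>2$.) If $u\in E$, $Q\in\cT$ and all cubes of $\cS\subset\cT$ lie in $Q$, then $\int|f_\cS||u|^{p-1}\leq c(\cS)\big(\int_Q|u|^p\big)^{1/q}$.
\end{enumerate}

\begin{klemma}\label{key}
If $(f_I,c_I)_{I\in\cT}$ is admissible and
\begin{equation}\label{approx}
\sum_{I\supsetneq Q}\dist_Q(f_I,E)\leq c_Q\qquad\text{for every }Q\in\cT,
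\end{equation}
then $\|f_\cT\|_p\lesssim\|c\|_p$.
\end{klemma}

We first treat the case in which the partial sums stay close to the span of one frame.

\begin{lemma}\label{glue}
Let $(F_G,t_G)_{G\in\cG}$ be admissible, and let $(u_1,\dots,u_\kappa)$ be a frame for every $G\in\cG$. Put $S_G=\sum_{Q\supsetneq G}F_Q$ and assume that $\dist_G(S_G,V)\leq t_G$ for all $G$. Then $F=\sum_GF_G$ satisfies $\|F\|_p\lesssim\|t\|_p$.
\end{lemma}
\begin{proof}
We write $G'$ for the children of $G$ in $\cG$, and $Z_G=G\setminus\bigcup G'$. Put $v_G=\Pi_GS_G$ and $\rho_G=\chi_G(S_G-v_G)$. Both vanish for the largest cube, and $\|\rho_G\|_p\lesssim t_G$ by \eqref{proj1}.

\emph{The case $p\leq2$.} Let $\theta_G=F_G+\rho_G-\sum_{G'}\rho_{G'}$, so that $F=\sum\theta_G$. We have $\|\theta_G\|_p\lesssim s_G$, where $s_G^p=t_G^p+\sum_{G'}t_{G'}^p$, and $\|s\|_p\lesssim\|t\|_p$. On each $G'$ the function $\theta_G$ equals $v_{G'}-v_G\in V$. Therefore
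$$\theta_G=\chi_{Z_G}\theta_G+\sum_i\lambda_{G,i}u_i,$$
where $\lambda_{G,i}$ is constant on each $G'$ and zero elsewhere. By \eqref{proj1} on the children, $\|\lambda_{G,i}\|_{L^p(w_i)}\lesssim s_G$. Let $\bar\lambda_{G,i}$ be the $w_i$-mean of $\lambda_{G,i}$ on $G$, and put
$$\bar v_G=\sum_i\bar\lambda_{G,i}u_i,\qquad\theta_G^0=\theta_G-\chi_G\bar v_G.$$
The sets $Z_G$ are disjoint, and the functions $\chi_G(\lambda_{G,i}-\bar\lambda_{G,i})$ are martingale differences for $w_i$. As $p\leq2$, Burkholder's inequality gives, for all scalars $z_G$,
\begin{equation}\label{type}
\Big\|\sum_Gz_G\theta_G^0\Big\|_p^p\lesssim\sum_G|z_G|^ps_G^p.
\end{equation}
It remains to bound $\sum\chi_G\bar v_G$. Pairing with $\chi_Qu_i^*$ in \eqref{type} shows that $\sum_{G\subset Q}|\langle\theta_G^0,u_i^*\rangle_G/s_G|^q\lesssim w_i(Q)$. Also $\langle\theta_G,u_i^*\rangle_G=\langle F_G,u_i^*\rangle_G$, by the definition of the projections. By A2,
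$$\sum_{G\subset Q}\big|\langle\bar v_G,u_i^*\rangle_G/s_G\big|^q\lesssim w_i(Q),\qquad Q\in\cG.$$
Since $\bar v_G=\Pi_G\bar v_G$, estimates \eqref{proj2} and \eqref{cet} give $\|\sum\chi_G\bar v_G\|_p\lesssim\|s\|_p$.

\emph{The case $p>2$.} Write $v_G=\sum_i\Lambda_{G,i}u_i$ and put
$$\Lambda_i=\max_G|\Lambda_{G,i}|\chi_G,\quad h=\max_i\Lambda_i|u_i|,\quad\rho=\max_G|\rho_G+F_G|,\quad X=\|F\|_p+\|t\|_p.$$
Then $\|\rho\|_p\lesssim\|t\|_p$. Also $|F|\leq mh+\rho$, because $F=v_G+\rho_G+F_G$ on $Z_G$. On $G$ we have $S_G=F-\sum_{Q\subset G}F_Q$. So by A2, $|\langle S_G,u_i^*\rangle_G|/w_i(G)$ is at most the $w_i$-mean on $G$ of
$$\frac{|F|}{|u_i|}+\sum_Qt_Qb_Q(u_i)\frac{\chi_Q}{w_i(Q)}.$$
By \eqref{cet}, this function has norm $\lesssim X$ in $L^p(w_i)$. The maximal version of \eqref{proj2} now gives $\|h\|_p\lesssim X$.

For $k\in\mathbb Z$, let $\cG_{i,k}$ consist of the cubes $G$ with $2^k<\max_{Q\supset G}|\Lambda_{Q,i}|\leq2^{k+1}$, and let $F_{i,k}=F_{\cG_{i,k}}$. For fixed $i$ these families are disjoint, and the cubes of $\cG_{i,k}$ lie in $\{\Lambda_i>2^k\}$. Put $\Sigma=\sum_{i,k}|F_{i,k}|(2^k|u_i|)^{p-1}$. We apply A3 on each maximal cube of $\cG_{i,k}$, and then H\"older's inequality, to get
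\begin{equation}\label{Sigma}
\int\Sigma\leq\sum_{i,k}t(\cG_{i,k})\big(2^{kp}w_i\{\Lambda_i>2^k\}\big)^{1/q}\lesssim\|t\|_p\|h\|_p^{p-1}.
\end{equation}

Fix $0<\tau<1$ and a point $x$ with $h(x)>0$. For each $i$ with $u_i(x)\neq0$, choose $k_i$ with $2^{k_i}|u_i(x)|\leq\tau h(x)<2^{k_i+1}|u_i(x)|$. Let $G$ be the largest cube containing $x$ such that $|\Lambda_{G,i}|>2^{k_i}$ for one of these $i$, and fix that $i$. The cube $G$ exists because $\tau<1$, and it has a parent $Q$ because $v_G\neq0$. By maximality $|v_Q(x)|\leq m\tau h(x)$, so
$$|S_G(x)|=|v_Q(x)+\rho_Q(x)+F_Q(x)|\leq m\tau h(x)+\rho(x).$$
A cube containing $x$ lies in $G$ exactly when it belongs to $\bigcup_{k\geq k_i}\cG_{i,k}$. Thus $F(x)-S_G(x)=\sum_{k\geq k_i}F_{i,k}(x)$, and we obtain the pointwise bound
$$|F|h^{p-1}\leq m\tau h^p+\rho h^{p-1}+(2/\tau)^{p-1}\Sigma.$$
Together with \eqref{Sigma}, this gives
$$\|F\|_p^p\lesssim\int|F|(h^{p-1}+\rho^{p-1})\lesssim\tau X^p+\tau^{1-p}\|t\|_pX^{p-1}.$$
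Since $X<\infty$, a small choice of $\tau$ yields $\|F\|_p\lesssim\|t\|_p$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
We prove, by downward induction on $\kappa$, that the conclusion holds when the cubes of $\cT$ have a common frame $(u_1,\dots,u_\kappa)$. This is vacuous for $\kappa=m+1$, and for $\kappa=0$ it is the Key Lemma. Note that the hypotheses pass to subfamilies of $\cT$.

Assume the statement for $\kappa+1$. Consider the seminorms $N_I(e)=\dist_I(e,V)$ on $E$. For disjoint cubes $Q\subset I$ they satisfy $\sum_QN_Q(e)^p\leq N_I(e)^p$.

\emph{Step 1: decay in one direction.} Let $G\in\cT$ and $e\in E$. We find a family $\mathcal A\subset\cT$ of disjoint subcubes of $G$ such that
\begin{equation}\label{onestep}
\sum_{Q\in\mathcal A}N_Q(e)^p\leq(1+\varepsilon)^{-1}N_G(e)^p\qquad\text{and}\qquad\|f_\cS\|_p\lesssim c(\cS),
\end{equation}
where $\cS$ consists of the cubes of $\cT$ that lie in $G$ but in no cube of $\mathcal A$. If $N_G(e)=0$, take $\mathcal A=\{G\}$. Otherwise choose $u\in e+V$ with $\|u\|_{L^p(G)}=N_G(e)$. Then $(u_1,\dots,u_\kappa,u)$ is a frame for $G$. Let $\mathcal A$ consist of the maximal cubes of $\cT$ inside $G$ for which it is not a frame. Each of them satisfies $N_Q(e)^p\leq(1+\varepsilon)^{-1}\int_Q|u|^p$, which gives the first inequality. The second is the induction hypothesis.

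\emph{Step 2: decay in all directions.} Fix $G\in\cT$. By Auerbach's lemma there are at most $m$ vectors $e_j\in E$ with $N_G(e_j)=1$ such that every $e\in E$ can be written as $e_0+\sum z_je_j$, with $N_G(e_0)=0$ and $|z_j|\leq N_G(e)$. Fix $k_0$ with $(1+\varepsilon)^{-k_0}\leq(2m)^{-p}$.

Start with the children of $G$ in $\cT$. In one \emph{round} we replace each current cube by the family that Step 1 assigns to it. Perform $k_0$ rounds with $e_1$, then $k_0$ rounds with $e_2$, and so on. No round increases $\sum_QN_Q(e)^p$ for any $e$. So the final family $\mathcal A(G)$ satisfies $\sum_QN_Q(e_j)^p\leq(2m)^{-p}$ for all $j$, and therefore
\begin{equation}\label{decay}
\Big(\sum_{Q\in\mathcal A(G)}N_Q(e)^p\Big)^{1/p}\leq\tfrac12N_G(e)\qquad\text{for all }e\in E.
\end{equation}
Let $\cT_G$ consist of the cubes of $\cT$ that lie in $G$ but in no cube of $\mathcal A(G)$, and put $F_G=f_{\cT_G}$. The functions $f_\cS$ produced in one round have disjoint supports, and there are at most $mk_0$ rounds. By A1 and \eqref{onestep}, $\|F_G\|_p\lesssim c(\cT_G)$.

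\emph{Step 3: summing the pieces.} Let $\cG$ be obtained from the largest cube of $\cT$ by iterating $G\mapsto\mathcal A(G)$. The families $\cT_G$, $G\in\cG$, partition $\cT$. Define $S_G$ as in Lemma \ref{glue} and put $d_G=\dist_G(S_G,V)$. On $G$ we have $S_G=\sum_{I\supsetneq G}f_I$, so by \eqref{approx} there is $e\in E$ with $\|S_G-e\|_{L^p(G)}\leq c_G$. In particular $N_G(e)\leq d_G+c_G$. Since $S_Q=S_G+F_G$ for $Q\in\mathcal A(G)$, \eqref{decay} gives
$$\Big(\sum_{Q\in\mathcal A(G)}d_Q^p\Big)^{1/p}\leq\tfrac12N_G(e)+c_G+\|F_G\|_p\leq\tfrac12d_G+Cc(\cT_G).$$
Take the $\ell^p$ norm in $G$. As $d_G=0$ for the largest cube, we get $\sum_Gd_G^p\lesssim\|c\|_p^p$.

Put $t_G=d_G+Cc(\cT_G)$ with $C$ large. Then $(F_G,t_G)$ is admissible, with the numbers $(\sum_{I\in\cT_G}b_I(u)^q)^{1/q}$ in A2. Lemma \ref{glue} gives $\|f_\cT\|_p\lesssim\|t\|_p\lesssim\|c\|_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
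If $T_\Omega$ is bounded, then \eqref{square} gives \eqref{growth}. So we assume \eqref{growth} throughout. Fix a boundary cube $J$ and put $E=\{\chi_JLP:P\in\cP\}\subset L^p(J;H)$. Let $\cT$ consist of the cubes of $\cD(J)$ with side at least $2^{-N}\ell(J)$. No constant will depend on $J$ or $N$.

\begin{lemma}\label{local}
For $p\leq2$, \eqref{atomic} is equivalent to \eqref{test}. For $p>2$ and $\frac1r=\frac12-\frac1p$, \eqref{atomic} is equivalent to
\begin{equation}\label{L2}
\Big\|\sum_{I\in\cD(J)}c_IL\psi_I\Big\|_{L^2(|LP|^{p-2}dx)}\leq C\|c\|_p\,\mu_P(J)^{1/r}.
\end{equation}
Each condition is understood for all $J$, $P$, $c$ and $\psi_I\in\cB(I)$.
\end{lemma}
\begin{proof}
By H\"older's inequality, \eqref{atomic} implies \eqref{L2} when $p>2$, and each of them implies
\begin{equation}\label{L1}
\int\Big|\sum_{I\in\cD(J)}c_IL\psi_I\Big|\,|LP|^{p-1}\lesssim\|c\|_p\,\mu_P(J)^{1/q}.
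\end{equation}
In turn, \eqref{L1} gives \eqref{test} by duality in $\ell^p$. For the converse, apply the Key Lemma to the functions $f_I=c_IL\psi_I$ and the numbers $C\tilde c_I$. Conditions A1 and \eqref{approx} follow from \eqref{taylor} and \eqref{growth}. Condition A2 follows from \eqref{test}, and A3 from \eqref{L1}. With \eqref{hardy} we obtain \eqref{atomic}.
\end{proof}

By Lemma \ref{reduction}, this proves the theorem for $p\leq2$. Let $p>2$ and fix $P$. For the rest of the section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(|LP|^{p-2}dx)$, and all sums are over $\cT$. Let $\mathcal N$ be the best constant in $\|\sum c_IL\psi_I\|\leq\mathcal N\|c\|_p$, and put
$$B_j=\sum_I\beta_{I,j}^q\Big(\frac1{\nu_{I,j}}\sum_{Q\subset I}\beta_{Q,j}^q\Big)^{p/(p-2)}.$$

\begin{lemma}\label{hilbert}
We have $\mathcal N+\|\alpha\|_r\approx\sum_jB_j^{1/r}+\|\alpha\|_r$.
\end{lemma}
\begin{proof}
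Let $e_j=LP_j$ and $E_j=\spn(e_1,\dots,e_j)$. Let $u_{I,j}$ be the component of $\chi_Ie_j$ orthogonal to $\chi_IE_{j-1}$, as in the construction of weighted Alpert wavelets \cite{RSW}. Then $\|u_{I,j}\|^2=\nu_{I,j}$ and $\beta_{I,j}=\sup_{\psi\in\cB(I)}(L\psi,u_{I,j})$. Given $\psi_I\in\cB(I)$, write
\begin{equation}\label{split}
L\psi_I=\varphi_I+\sum_jt_{I,j}u_{I,j},\qquad t_{I,j}=(L\psi_I,u_{I,j})/\nu_{I,j},\qquad\varphi_I\perp\chi_IE.
\end{equation}
For $Q\subset I$, orthogonality and \eqref{taylor} give $|(\varphi_I,\varphi_Q)|\lesssim(|Q|/|I|)^{1/p}\alpha_Q^2$. By \eqref{hardy},
\begin{equation}\label{phi}
\Big\|\sum c_I\varphi_I\Big\|^2\lesssim\sum_Q\tilde c_Q|c_Q|\alpha_Q^2\lesssim\|c\|_p^2\|\alpha\|_r^2.
\end{equation}

Fix $j$. The numbers $\nu_{I,j}$ are superadditive in $I$. So there is a measure $\nu$ on $\R^{d+1}$ with $\nu(\hat I)=\nu_{I,j}$ for $I\in\cT$, where $\hat I=I\times[0,\ell(I))$: put the excess mass of $I$ in the upper half of $\hat I$. If $Q\subset I$, then $\chi_Qu_{I,j}-u_{Q,j}\in\chi_QE_{j-1}$, so $(u_{I,j},u_{Q,j})=\nu(\hat Q)$. Hence
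\begin{equation}\label{isometry}
\Big\|\sum z_Iu_{I,j}\Big\|=\Big\|\sum z_I\chi_{\hat I}\Big\|_{L^2(\nu)}\qquad\text{for all scalars }z_I.
\end{equation}
Let $\mathcal N_j$ be the norm of the map $c\mapsto\sum c_I\beta_{I,j}\chi_{\hat I}/\nu(\hat I)$ from $\ell^p$ to $L^2(\nu)$. By duality, it is the best constant in $(\sum\beta_{I,j}^q|g_{\hat I}|^q)^{1/q}\leq\mathcal N_j\|g\|_{L^2(\nu)}$, where $g_{\hat I}$ is the $\nu$-mean of $g$ on $\hat I$. Put $\Psi=\sum\beta_{I,j}^q\chi_{\hat I}/\nu(\hat I)$, and let $s=r/q$, the exponent conjugate to $2/q$. For $g\geq0$,
$$\sum\beta_{I,j}^q\,g_{\hat I}^{\,q}\leq\int\Psi\,(M_\nu g)^q\,d\nu,\qquad\int\Psi g\,d\nu\leq\sum\beta_{I,j}^q\big((M_\nu g)^{1/q}\big)_{\hat I}^{\,q}.$$
Thus $\mathcal N_j^q\approx\|\Psi\|_{L^s(\nu)}$. Cascante, Ortega and Verbitsky \cite[Proposition 2.2]{COV} proved that, for $1<s<\infty$ and $\lambda_R\geq0$ indexed by dyadic cubes of positive $\nu$-measure,
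$$\int\Big(\sum_R\frac{\lambda_R\chi_R}{\nu(R)}\Big)^sd\nu\approx\sum_R\lambda_R\Big(\frac1{\nu(R)}\sum_{R'\subset R}\lambda_{R'}\Big)^{s-1}.$$
As $s-1=p/(p-2)$, we get $\mathcal N_j^r\approx B_j$. Now \eqref{split}, \eqref{phi} and \eqref{isometry} give $\mathcal N\lesssim\|\alpha\|_r+\sum_jB_j^{1/r}$.

It remains to show that $\mathcal N_j\lesssim\mathcal N':=\mathcal N+\|\alpha\|_r$. We use downward induction on $j$ and a truncation argument in the style of Maz'ya. Choose $\psi_I$ with $t_{I,j}\geq\beta_{I,j}/(2\nu_{I,j})$, and put $h_I=\sum_{l\leq j}t_{I,l}u_{I,l}$. By \eqref{split}, \eqref{phi} and the bound for $\mathcal N_l$ with $l>j$,
\begin{equation}\label{hI}
\Big\|\sum c_Ih_I\Big\|\lesssim\mathcal N'\|c\|_p\qquad\text{for all }c.
\end{equation}
Fix $c\geq0$ and put $\Lambda_Q=\sum_{I\supset Q}c_It_{I,j}$. For $k\in\mathbb Z$, define $c_{I,k}$ as the length of
$$(\Lambda_I-c_It_{I,j},\Lambda_I]\cap(2^{k-1},2^k]$$
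divided by $t_{I,j}$, so that $\sum_kc_{I,k}\leq c_I$. Put $H_k=\sum_Ic_{I,k}h_I$, and let $Q$ be a maximal cube with $\Lambda_Q>2^k$. Then $c_{I,k}=0$ for $I\subsetneq Q$, and $\sum_{I\supset Q}c_{I,k}t_{I,j}=2^{k-1}$. So $H_k$ agrees on $Q$ with an element of $2^{k-1}e_j+E_{j-1}$, and $\|\chi_QH_k\|^2\geq4^{k-1}\nu(\hat Q)$. Summing in $Q$ and $k$, and using \eqref{hI} with random signs,
$$\Big\|\sum c_It_{I,j}\chi_{\hat I}\Big\|_{L^2(\nu)}^2\lesssim\sum_k\|H_k\|^2=\mathbb E\,\Big\|\sum_k\pm H_k\Big\|^2\lesssim\mathcal N'^2\|c\|_p^2.\qedhere$$
\end{proof}

If \eqref{test2} holds, Lemma \ref{hilbert} gives \eqref{L2}, and $T_\Omega$ is bounded by Lemmas \ref{local} and \ref{reduction}. Conversely, let $T_\Omega$ be bounded. Then $\mathcal N^r\lesssim\mu_P(J)$ by \eqref{L2}. By \eqref{square} and H\"older's inequality, $\sum c_I^2\alpha_I^2\lesssim\|c\|_p^2\mu_P(J)^{2/r}$ for all $c$, that is, $\|\alpha\|_r^r\lesssim\mu_P(J)$. Lemma \ref{hilbert} gives \eqref{test2} as $N\to\infty$. This completes the proof of Theorem \ref{main}.\qed

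\section{Carleson measures}\label{seccarl}
\begin{proof}[Proof of Theorem \ref{positive}]
Either condition implies that $a_\gamma\in L^p$ for all $\gamma$. If $n\geq2$, then $2p>2(d-1)\geq d$. So for $|\gamma|\leq n-2$ and $\psi_I\in\cB(3I)$ we have $\|\sum c_ID^\gamma\psi_I\|_\infty\lesssim\|c\|_p$. We may therefore replace $L$ in Lemma \ref{reduction} by $L'=\sum_{|\gamma|=n-1}a_\gamma D^\gamma$. Put $\omega_I=\ell(I)^{1-d/p}$. Since $|L'\psi_I|\lesssim\omega_I\chi_I\sum_{|\gamma|=n-1}|a_\gamma|$ for $\psi_I\in\cB(I)$, the sufficiency follows from \eqref{cet} with $b_I=\omega_I\mu(I)$.

Now let $T_\Omega$ be bounded. If $p>d$, then \eqref{carl} holds because $\mu$ is finite, so assume that $p\leq d$. By \eqref{growth}, boundary cubes satisfy $\mu(I)\lesssim\ell(I)^{d-p}$, or equivalently
\begin{equation}\label{single}
(\omega_I\mu(I))^q\lesssim\mu(I).
\end{equation}
By \eqref{LP}, the same holds for cubes on which $\delta\gtrsim\ell(I)$. Fix $J$ and $\cT$ as in Section \ref{secmain}, and an integer $k\geq0$. Let $\mu_k(I)$ be the largest measure of a dyadic subcube of $I$ of side $2^{-k}\ell(I)$, and put
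$$\mathcal E=\sum_{I\in\cT}(\omega_I\mu(I))^q,\qquad\mathcal M=\sum_{I\in\cT}(\omega_I\mu_k(I))^q.$$
We must show that $\mathcal E\lesssim\mu(J)$.

We bound $\mathcal M$ by testing on ridge functions. For a unit vector $\xi$ let $a_\xi=\sum_{|\gamma|=n-1}\xi^\gamma a_\gamma$. As the monomials $\xi^\gamma$ are linearly independent on the sphere, there is a finite set of directions with $\mu\approx\sum_\xi|a_\xi|^p\,dx$. Fix one of them. For $I\in\cT$, let $I'$ be a dyadic subcube of side $2^{-k}\ell(I)$ that maximizes $\int_{I'}|a_\xi|^p$. Choose $h\in C^\infty(\R)$, vanishing near $-\infty$, such that $h^{(n-1)}$ is a standard nonnegative bump of width $C2^{-k}\ell(I)$ which equals one on $\{x\cdot\xi:x\in I'\}$. Then $|h^{(j)}(x\cdot\xi)|\lesssim2^{-k}\ell(I)^{n-1-j}$ on $3I$ for $j<n-1$. Let $\chi_I\leq\eta_I\leq\chi_{2I}$ be a standard cutoff, and put $\psi_I(x)=\omega_I\eta_I(x)h(x\cdot\xi)$. Then $\psi_I\in C2^k\cB(3I)$, and for $|\gamma|=n-1$,
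$$D^\gamma\psi_I=\omega_I\big(\eta_I\,h^{(n-1)}(x\cdot\xi)\,\xi^\gamma+O(2^{-k})\chi_{3I}\big).$$
Consequently
$$\omega_I\int_{I'}|a_\xi|^p\leq\langle L'\psi_I,a_\xi^*\rangle_J+C2^{-k}\omega_I\,\mu(3I\cap J).$$
By Lemma \ref{reduction} and duality, the first terms on the right have $\ell^q$ norm at most $C_k\mu(J)^{1/q}$. If $n=1$ the second term is absent, and taking $k=0$ finishes the proof.

In general, $3I\cap J$ is a union of at most $3^d$ dyadic subcubes of $J$ of side $\ell(I)$. On those that are not in $\cT$ we have $\delta\approx\ell(I)$, so they have bounded overlap and satisfy \eqref{single}. Summing in $I$ and $\xi$,
\begin{equation}\label{M}
\mathcal M\leq C_k\mu(J)+C2^{-kq}\mathcal E,
\end{equation}
with $C$ independent of $k$. In the sum $\mathcal E$, use \eqref{single} for the first $k$ generations, and group the other cubes by their $k$-th ancestor. This gives
\begin{align*}
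\mathcal E&\leq C_k\mu(J)+2^{k(d-p)(q-1)}\sum_{I\in\cT}\omega_I^q\mu_k(I)^{q-1}\mu(I)\\
&\leq C_k\mu(J)+2^{k(d-p)(q-1)}\mathcal M^{1/p}\mathcal E^{1/q}\\
&\leq C_k\mu(J)+C_k\mu(J)^{1/p}\mathcal E^{1/q}+C2^{k(d-p-1)(q-1)}\mathcal E,
\end{align*}
where the last step is \eqref{M}. Since $p>d-1$, the last term can be absorbed for large $k$. Hence $\mathcal E\lesssim\mu(J)$.
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{secex}
Both constructions use kernels
$$K(x)=\sum_{j\geq4}\epsilon_j2^{jd}K_0(2^jx),\qquad0\leq\epsilon_j\leq1,$$
where $K_0\in C_c^\infty(\R^d\setminus\{0\})$ has mean zero. Then $\sum_j|\widehat{K_0}(2^{-j}\xi)|$ is bounded. So the series of operators converges strongly in $L^2$, and its sum is a convolution Calder\'on-Zygmund operator of every order.

\subsection*{A corner: part i) for $d-1<p\leq d$}
Here $np>d$. Let $\Omega=(0,1)^d$, take a nonzero $\phi\in C_c^\infty(1,2)$, and put $K_0(x)=\prod_i\phi^{(n)}(x_i)$ and $\epsilon_j^p=j^{-3/2}2^{-j(np-d)}$. Integration by parts gives, for $|\gamma|<n$,
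$$T_\Omega[x^\gamma](x)=\gamma!\sum_j\epsilon_j2^{-j|\gamma|}\prod_i\phi^{(n-1-\gamma_i)}(2^jx_i).$$
The $j$-th term is supported in $Q_j=(2^{-j},2^{1-j})^d$. Thus $\mu_1(Q_j)\approx j^{-3/2}$, where $\mu_1$ is the measure $\mu_P$ for $P=1$. The cubes $[0,2^{-j})^d$ contribute to the sum in \eqref{carl} at least a multiple of $\sum_j2^{j(d-p)(q-1)}j^{-q/2}$. This diverges, also for $p=d$ since then $q\leq2$. So $\mu_1$ is not $p$-Carleson.

On the other hand, $a_\gamma$ vanishes outside $\bigcup Q_j$, and $|a_\gamma|\lesssim\epsilon_j2^{j(n-|\gamma|)}$ on $Q_j$. A boundary cube meeting $Q_j$ has side $\gtrsim2^{-j}$. So for $\|c\|_p\leq1$ and $x\in Q_j$,
$$\sum_I|c_IL\psi_I(x)|\lesssim\epsilon_j2^{jn}\sum_{I\ni x}\ell(I)^{n-d/p}\lesssim\epsilon_j2^{jn}.$$
Since $\sum_j\epsilon_j^p2^{j(np-d)}<\infty$, \eqref{atomic} holds and $T_\Omega$ is bounded.

\subsection*{Parallel ridges: the range $1<p\leq d-1$}
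\emph{The domain.} Write $x=(x_1,y)$ with $y=(y',y_d)\in\R^{d-2}\times\R$, and put $s=d-1-p\in[0,d-2)$. Let $\Delta\subset\R^{d-1}$ be a simplex with base in $\{y_d=0\}$, so flat that it is the region under the graph of a $\frac12$-Lipschitz tent function. If $s=0$, place one small copy of $\Delta$ at the center of $[\frac14,\frac34]^{d-2}\times\{0\}$. If $s>0$, run in $[\frac14,\frac34]^{d-2}$ the Cantor construction that keeps the $2^{d-2}$ corner cubes with ratio $\lambda=2^{-(d-2)/s}<\frac12$. At the center of each cube of generation $k$, place a horizontal translate of $c_0\lambda^k\Delta$. For small $c_0$, each such simplex is at distance $\gtrsim\lambda^k$ from all the others.

Removing the simplices from $\{y_d>0\}$ leaves a set $U=\{y_d>A(y')\}$, where $A$ is $\frac12$-Lipschitz and $0\leq A\leq\frac14$. Let $X$ be the closure of the set of vertices of the simplices. For $t\leq\rho$, the part of $X$ in a ball of radius $\rho$ is covered by $C(\rho/t)^s$ balls of radius $t$. Our bounded Lipschitz domain is
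$$\Omega=(\R\times U)\cap\{y_d<2d-|(x_1,y')|\}.$$

\emph{The operator.} Let $\mathsf D$ be the product of the derivatives along all the edges of $\Delta$. At any point other than a vertex, a simplex is locally invariant along one of its edges. The half-space $\{y_d>0\}$ is invariant along the edges of the base. Hence $\mathsf D\chi_U$ is supported in $X$. At each apex it is a fixed nonzero derivative of the Dirac mass. Take smooth functions $\phi(x_1)$ and $\Phi(y)$ of integral one whose product is supported in the ball of center $(0,\dots,0,1)$ and radius $1/5$. For a parameter $\sigma>1$, put
$$K_0(x)=\phi^{(n-1)}(x_1)\,\mathsf D\Phi(y),\qquad\epsilon_j=j^{-\sigma/p}.$$
If $x\in\Omega$ and $z\in\supp K$, then $x-z$ still lies in the cone that defines $\Omega$. So in computing $T_\Omega P(x)$ we may replace $\chi_\Omega$ by $\chi_{\R\times U}$. Integrating by parts in $x_1$, and using that $\partial_1^{n-1}P$ is constant for $P\in\cP$, we find that in $\Omega$
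$$L=b(y)\,\partial_1^{n-1},\qquad b=\sum_jb_j,\qquad b_j=\epsilon_j2^{-j(n-1)}\,\nabla^n\big[2^{j(d-1)}(\mathsf D\Phi)(2^j\cdot)*\chi_U\big].$$
In particular $\mu=\chi_\Omega|b|^p\,dx$, and $\mu=\mu_P$ for $P=x_1^{n-1}/(n-1)!$.

We have $|b_j|\lesssim\epsilon_j2^j$. The support of $b_j$ lies within $2^{1-j}$ of $X$, and on it $\frac23<2^j(y_d-A(y'))<\frac43$. So these supports are disjoint. For large $j$ there are $\gtrsim2^{js}$ apexes at distance more than $2^{3-j}$ from the rest of $X$. Near each of them, $b_j$ is $\epsilon_j2^j$ times a fixed nonzero profile at scale $2^{-j}$. Therefore, for large $j$ in the first estimate and for all $j$ and all cubes $R\subset\R^{d-1}$ in the second,
\begin{equation}\label{bj}
\int|b_j|^p\,dy\approx j^{-\sigma},\qquad\int_R|b_j|^p\,dy\lesssim j^{-\sigma}\ell(R)^s.
\end{equation}
This gives \eqref{growth} and $T_\Omega\cP\subset W^{n,p}(\Omega)$.

\emph{Claim 1: if $\sigma>\max(1,p/2)$, then $T_\Omega$ is bounded.} Let $\|c\|_p\leq1$ and fix $j$. Split $\partial_1^{n-1}\sum c_I\psi_I=g+g'$, where $g'$ collects the cubes with $\ell(I)<2^{-j}$. By Lemma \ref{sparse}, $\|g'\|_p\lesssim2^{-j}$, so $\|b_jg'\|_p^p\lesssim j^{-\sigma}$. For $g$ we use the Littlewood-Paley inequality
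$$\Big\|\sum_Sz_S\varphi_S\Big\|_{L^p(\R)}\lesssim\Big\|\Big(\sum_Sz_S^2\chi_S\Big)^{1/2}\Big\|_{L^p(\R)},$$
valid when each $\varphi_S$ has mean zero, is supported in the dyadic interval $S$ and satisfies $|\varphi_S'|\leq1/\ell(S)$ \cite{FJ}. For fixed $y$ it applies to $g(\cdot,y)$, because $n\geq2$. At most $j+1$ generations occur in $g$, so
$$\int|g(x_1,y)|^p\,dx_1\lesssim j^{(p/2-1)_+}\int\sum_I|c_I|^p\ell(I)^{p-d}\chi_I(x_1,y)\,dx_1.$$
By \eqref{bj}, $\|b_jg\|_p^p\lesssim j^{(p/2-1)_+-\sigma}$. Summing in $j$ gives \eqref{atomic}.

\emph{Claim 2: if $\mu$ is $p$-Carleson then $\sigma\geq p$, and if $T_\Omega$ is bounded then $\sigma\geq p/2$.} Let $Y_j=[0,1)\times\bigcup_{i\geq j+2}\supp b_i$, so that $\mu(Y_j)\approx j^{1-\sigma}$. Let $\cS_j$ consist of the dyadic subcubes of $[0,1)^d$ that meet $Y_j$ and have side at least $2^{-j}$. They are boundary cubes, and at most $C\ell^{p-d}$ of them have side $\ell$. Put $c_I=\ell(I)^{d/p-1}$ on $\cS_j$ and $c_I=0$ elsewhere. Then $\|c\|_p^p\lesssim j$, and each point of $Y_j$ lies in $j+1$ cubes of $\cS_j$. If $\mu$ is $p$-Carleson, \eqref{cet} gives $j^p\mu(Y_j)\lesssim j$. If $T_\Omega$ is bounded, \eqref{square} gives $j^{p/2}\mu(Y_j)\lesssim j$.

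\emph{Claim 3: \eqref{test} holds for every $\sigma>1$.} By homogeneity we may assume that $\partial_1^{n-1}P=1$. Let $t_I(y)$ be the length of the interval $\{x_1:(x_1,y)\in I\cap\Omega\}$. For $\psi\in\cB(I)$, the integral of $\partial_1^{n-1}\psi$ over this interval is $O(\ell(I)^{1-d/p}t_I(y))$, and it vanishes unless $0<t_I(y)<\ell(I)$. By H\"older's inequality and \eqref{bj},
$$\beta_I(P,P)^q\lesssim\ell(I)^{1-q}\int_{\{0<t_I<\ell(I)\}}t_I^q\,|b|^p\,dy.$$
For each $y$, at most two cubes in each generation satisfy $0<t_I(y)<\ell(I)$. Also $\sum_\ell\ell^{1-q}\min(\ell,t_J)^q\lesssim t_J$ when $\ell$ runs over the dyadic side lengths. So the sum in \eqref{test} is at most $C\int t_J|b|^p\,dy=C\mu_P(J)$.

Choosing $\max(1,p/2)<\sigma<p$ proves ii) and the remaining cases of i). For $p>2$, choosing $1<\sigma<p/2$ proves iii).\qed

\section{Final remarks}
The counterexamples do not depend on our dyadic form of the Carleson condition. The form with shadows implies that $\sum_Q\mu(Q)|f_{3Q}|^p\lesssim\|f\|_{W^{1,p}(\Omega)}^p$, where $Q$ runs over the Whitney cubes and $f_{3Q}$ is the mean of $f$ on $3Q$ (see \cite[Section 8]{PT}). This inequality fails in both examples. For the ridges, take $f=\sum_{I\in\cS_j}\eta_I$ with standard cutoffs $\chi_{2I}\leq\eta_I\leq\chi_{3I}$. For the corner, take the cutoff of $[0,2^{-j})^d$ if $p<d$, and the sum of the first $j$ such cutoffs if $p=d$.

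The kernels in Section \ref{secex} are not homogeneous. We do not know whether Theorem \ref{positive} extends to $p\leq d-1$ for homogeneous kernels. Nor have we considered weights, unbounded domains, non-convolution operators or fractional smoothness. The Key Lemma involves neither the domain nor the kernel, so it may be of use in those settings.

\end{document}
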